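\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\Of{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fr{{\mathfrak r}}
\def\fw{{\mathfrak w}}
\def\wG{\widetilde{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\ord}{ord}
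\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\sloppy
\title[Spherical varieties as compactifications of $\GG_a^n$]
{Spherical varieties as equivariant compactifications of $\GG_a^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the complete spherical varieties on which the group $\GG_a^n$ acts with an open orbit, and show that such an action can always be chosen normalized by a Borel subgroup. For horospherical varieties we give a criterion in terms of the Dynkin diagram and the divisor class group. The known results on flag varieties and on toric varieties are its two extreme cases.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\KK$ of characteristic zero. Fix a Borel subgroup $B$ and a maximal torus $T\subseteq B$, and let $\Delta$ be the set of simple roots. For $J\subseteq\Delta$ we denote by $P=P_J\supseteq B$ the parabolic subgroup whose Levi subgroup $M\supseteq T$ has simple roots $\Delta\setminus J$, by $P_u$ its unipotent radical, and by $P^-$ the opposite subgroup. A normal $G$-variety is \emph{spherical} if $B$ has an open orbit in it.

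An \emph{additive action} on an $n$-dimensional variety is an action of $\GG_a^n$ with an open orbit. A complete variety with such an action is called an equivariant compactification of $\GG_a^n$; see \cite{HT} and the survey \cite{AZa}. Arzhantsev \cite{Ar} proved that, for $G$ simple, the flag variety $G/P$ admits an additive action if and only if $P_u$ is commutative or the pair $(G,P)$ is \emph{exceptional}, which means that $\Aut^0(G/P)$ is larger than the image of $G$. These actions were classified in \cite{FH1} and \cite{De}. For non-commutative unipotent groups see \cite{Che} and, on smooth horospherical varieties of Picard number one, \cite{Cho}. Arzhantsev and Romaskevich \cite{AR} described the complete toric varieties with an additive action. They showed that the action may be chosen normalized by the torus, and that it is then unique up to isomorphism.

Flag varieties and toric varieties are spherical, and in this paper we treat all complete spherical varieties. Neither smoothness nor projectivity is assumed. The toric case rests on Demazure's description of root subgroups. For spherical varieties only partial analogues of it are available, see \cite{AZh} and \cite{BHK}, and we argue differently.

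For a spherical variety $X$, let $\Xi(X)$ be the lattice of weights $\lambda$ of $B$-semiinvariant rational functions $f_\lambda$. A prime divisor $D$ gives the linear function $\rho(D)\colon\lambda\mapsto\ord_Df_\lambda$. In the same way the $G$-invariant valuations are identified with a cone in $\Hom(\Xi(X),\QQ)$. This cone is a fundamental chamber of the little Weyl group $W_X$. It is defined by the inequalities $\langle v,\sigma\rangle\le0$, where $\sigma$ runs over the set $\Sigma(X)$ of spherical roots; see \cite{Kn1}, \cite{Ti}.

Let $F$ be a $P^-$-variety which, as an $M$-variety, is a spherical $M$-module. The action of $P_u^-$ need not be trivial, or even linear. For $\alpha\in J$ let $\xi_\alpha$ be the vector field on $F$ induced by a root vector of $-\alpha$. Write $F=\bigoplus F_i$ with $F_i$ simple $M$-modules. Let $u_i\in F_i$ be a highest vector, $\mu_i$ its weight, and $\lambda_i$ the highest weight of $F_i^*$. The constant vector field with value $u\in F$ is denoted by $\partial_u$.

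\begin{definition*}
A complete spherical $G$-variety $X$ is \emph{admissible} if it contains an open $G$-subvariety $O=G\times_{P^-}F$, with $F$ as above, such that
\begin{enumerate}
\item[(A1)] the group $P_u$ is commutative;
\item[(A2)] for all $i$ and all $\alpha\in J$ one has $\langle\mu_i,\alpha^\vee\rangle\ge0$ and $(\ad\xi_\alpha)^{\langle\mu_i,\alpha^\vee\rangle+1}\partial_{u_i}=0$;
\item[(A3)] $\langle\rho(D),w\lambda_i\rangle\le0$ for all $i$, all $w\in W_F$ and all prime divisors $D\subseteq X\setminus O$.
\end{enumerate}
\end{definition*}

Spherical modules were classified by Kac, Benson--Ratcliff and Leahy; tables including the groups $W_F$ are given in \cite{Kn3}. Completions of $O$ correspond to colored fans, and (A3) is a finite system of linear inequalities on the new $G$-stable divisors. Recall also that $\Aut^0(X)$ is a linear algebraic group for every complete normal rational variety $X$.

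\begin{theorem}\label{main}
Let $X$ be a complete spherical $G$-variety, and $\wG$ a maximal connected reductive subgroup of $\Aut^0(X)$ containing the image of $G$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is an equivariant compactification of $\GG_a^n$;
\item $X$ admits an additive action normalized by $B$;
\item $X$ is admissible as a $\wG$-variety;
\item $X$ is admissible for some action of a connected reductive group.
\end{enumerate}
In {\rm(3)} one may take for $O$ the open orbit of $\Aut^0(X)$, and for $F$ an orbit of its unipotent radical. Moreover, all additive actions normalized by a Borel subgroup of $\wG$ define conjugate subgroups of $\Aut^0(X)$.
\end{theorem}

As in \cite{Ar}, one has to pass from $G$ to $\wG$. For horospherical varieties this step can be made explicit. Let the open orbit be $G/K$ with $K\supseteq B_u^-$. Then $N_G(K)=P_I^-$ for some $I\subseteq\Delta$, and the colors $D_\beta$ are indexed by $\beta\in I$. Let $G^{(j)}$ be the simple components of $G$, let $I^{(j)}$ be the corresponding parts of $I$, and put $P^{(j)}=G^{(j)}\cap P_I$. If $(G^{(j)},P^{(j)})$ is exceptional, then $G^{(j)}$ may be replaced by the universal cover of $\Aut^0(G^{(j)}/P^{(j)})$ without changing the $B$-stable divisors (see Section~\ref{s-horo}). So we lose nothing by excluding such pairs.

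\begin{theorem}\label{horo}
Let $X$ be a complete horospherical $G$-variety such that no pair $(G^{(j)},P^{(j)})$ is exceptional. Then $X$ is an equivariant compactification of $\GG_a^n$ if and only if there is a set $\cE$ of $B$-stable prime divisors with the following properties.
\begin{enumerate}
\item[(H1)] The classes of the divisors from $\cE$ form a basis of $\Cl(X)$, in which the class of every $B$-stable prime divisor has non-negative coordinates.
\item[(H2)] If $I^{(j)}\ne\varnothing$ and $G^{(j)}/P^{(j)}$ is not a projective space, then $D_\alpha\in\cE$ for exactly one $\alpha\in I^{(j)}$, the $D_\alpha$-coordinate of $[D_\beta]$ is positive for all $\beta\in I^{(j)}$, and the triple $(G^{(j)},\alpha,I^{(j)})$ occurs in the list below.
\end{enumerate}
\end{theorem}

The list is given in Bourbaki's numbering, up to diagram automorphisms:
\begin{itemize}
\item $I^{(j)}=\{\alpha\}$, where $\alpha$ has coefficient $1$ in the highest root;
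\item $(A_r,\ \alpha_k,\ \{\alpha_i,\alpha_k,\alpha_l\})$, where $i\in\{1,k-1,k\}$, $l\in\{k,k+1,r\}$ and $1\le i\le l\le r$;
\item $(C_r\text{ or }D_r,\ \alpha_r,\ \{\alpha_i,\alpha_r\})$, where $i\in\{1,r-1\}$, with $r\ge2$ or $r\ge4$ respectively;
\item $(B_3,\ \alpha_1,\ \{\alpha_1,\alpha_3\})$.
\end{itemize}
For a flag variety $\cE$ must consist of all colors, and we recover the theorem of \cite{Ar}. For a toric variety (H2) is empty and (H1) is equivalent to the criterion of \cite{AR}.

\section{Proof of Theorem~\ref{main}: sufficiency}

Let $F$ be a spherical $M$-module, $\Xi=\Xi(F)$, and let $\KK[F]=\bigoplus_{\lambda\in\Gamma}\KK[F]_\lambda$ be the decomposition into pairwise non-isomorphic simple modules. The monoid $\Gamma$ spans $\Xi$. We use Knop's Harish-Chandra isomorphism \cite{Kn2}, \cite[Section~4]{Kn3}. It says that the eigenvalues on $\KK[F]_\lambda$ of the $M$-invariant differential operators, viewed as functions of $\lambda$, are exactly the polynomials invariant under a certain affine action $\lambda\mapsto w\cdot\lambda$ of $W_F$. The linear part of this action is the usual one. The shifts $\eta$ in the next proof are modelled on those in Knop's difference operators \cite{Kn4}.

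\begin{lemma}\label{val}
Let $v$ be an $M$-invariant valuation of $\KK(F)$. Then $v(\partial_uf)\ge v(f)$ for all $u\in F_i$ and $f\in\KK[F]$ if and only if $\langle v,w\lambda_i\rangle\le0$ for all $w\in W_F$.
\end{lemma}

\begin{proof}
For $\lambda\in\Gamma$ let $\Lambda(\lambda)$ be the set of $\eta$ such that $\KK[F]_{\lambda+\eta}$ lies in the span of the $\partial_uf$ with $u\in F_i$ and $f\in\KK[F]_\lambda$. Every such $\eta$ is a weight of $F_i$, so all sets $\Lambda(\lambda)$ lie in one finite $W_F$-stable set $\Pi\subset\Xi\otimes\QQ$. We claim that for $\lambda$ outside a hypersurface the set $\Lambda=\Lambda(\lambda)$ is independent of $\lambda$, and
\begin{equation}\label{hull}
-W_F\lambda_i\ \subseteq\ \Lambda\ \subseteq\ \conv(-W_F\lambda_i).
\end{equation}

The module $F$ is defined over $\QQ$, so in proving the claim we may take $\KK=\CC$. Fix a Hermitian form on $F$ invariant under a maximal compact subgroup of $M$, with the $F_i$ mutually orthogonal, and let $x_a$ be orthonormal coordinates on $F_i$. For the Fischer product on $\CC[F]$, the operator $\partial_a=\partial/\partial x_a$ is adjoint to $x_a$, and the projections $\mathrm{pr}_\nu$ onto $\CC[F]_\nu$ are orthogonal. Hence the $M$-equivariant operator $\sum_ax_a\mathrm{pr}_{\lambda+\eta}\partial_a$ acts on $\CC[F]_\lambda$ by a scalar $c_\eta(\lambda)$, and
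\begin{equation}\label{adj}
c_\eta(\lambda)\ne0\iff\eta\in\Lambda(\lambda)\iff\CC[F]_\lambda\subseteq F_i^*\cdot\CC[F]_{\lambda+\eta}.
\end{equation}
If $\Theta$ is an invariant differential operator with eigenvalue $p(\lambda)$, then $\sum_ax_a\Theta\partial_a$ is an invariant differential operator with eigenvalue
\begin{equation}\label{sharp}
p^\sharp(\lambda)=\sum_{\eta\in\Pi}c_\eta(\lambda)\,p(\lambda+\eta).
\end{equation}
For general $\lambda$ the points $\lambda+\eta$, $\eta\in\Pi$, lie in distinct $W_F$-orbits, so the equations \eqref{sharp} determine the numbers $c_\eta(\lambda)$. By Cramer's rule, $c_\eta$ agrees outside a hypersurface with a rational function, which we denote by the same letter. Since $p$ and $p^\sharp$ are invariant, uniqueness gives $c_{w\eta}(w\cdot\lambda)=c_\eta(\lambda)$. Thus $\Lambda=\{\eta:c_\eta\not\equiv0\}$ is $W_F$-stable and equals $\Lambda(\lambda)$ outside a hypersurface.

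By \eqref{adj} we have $-\lambda_i\in\Lambda(\lambda)$ for all $\lambda\in\lambda_i+\Gamma$. This gives the first inclusion in \eqref{hull}. It also follows from \eqref{adj} that $\langle v',\eta\rangle\le\langle v',-\lambda_i\rangle$ for all $\eta\in\Lambda$ and all invariant valuations $v'$. Every rational linear function is $W_F$-conjugate to some $v'$, so the second inclusion holds as well.

If the $\partial_u$ do not decrease $v$, then $v\ge0$ on $\Lambda$, hence on $-W_F\lambda_i$. Conversely, let $v\ge0$ on $-W_F\lambda_i$, hence on $\Lambda$. The map $\lambda\mapsto\partial_uf_\lambda/f_\lambda$ is additive. So the weights $\lambda$ with $v(\partial_uf_\lambda/f_\lambda)\ge0$ for all $u\in F_i$ form a saturated subgroup of $\Xi$. It contains all points of $\Gamma$ outside a hypersurface, so it equals $\Xi$. By $M$-invariance, $v(\partial_uf)\ge v(f)$ on every $\KK[F]_\lambda$. Finally, $v(f)$ is the minimum of the values of $v$ on the components of $f$, because the subspaces $\{v\ge c\}$ are $M$-submodules.
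\end{proof}

Now let a complete spherical $G$-variety $X$ contain an open subvariety $O=G\times_{P^-}F$ satisfying (A1). Let $\pi\colon O\to G/P^-$ be the projection. The preimage of the big cell is $\Omega=P_u\times F$. Its complement in $O$ is the union of the preimages $D_\alpha$, $\alpha\in J$, of the Schubert divisors. The group $P_u\times F\cong\GG_a^n$ acts on $\Omega$ by translations. We call this action \emph{standard}; it is normalized by $P$. Vector fields on $F$ will be regarded as $P_u$-invariant fields on $\Omega$.

\begin{proposition}\label{ext}
The standard action extends to $X$ if and only if {\rm(A2)} and {\rm(A3)} hold.
\end{proposition}

\begin{proof}
Since $\Omega$ is affine, $X\setminus\Omega$ is a union of prime divisors. If the action extends, then every $\partial_u$ is regular along these divisors and tangent to them. Conversely, suppose that the $\partial_u$ have this property. By normality they are regular on $X$, and they lie in the Lie algebra of the stabilizer of $\Omega$ in $\Aut^0(X)$. This group acts faithfully on $\KK[\Omega]$, where $\partial_u$ is locally nilpotent. So $\exp\partial_u$ is an automorphism of $X$ extending the translation by $u$.

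First consider the divisors $D_\alpha$. The vector fields on $O$ tangent to the fibres of $\pi$ form the $G$-module induced from the $P^-$-module $\Vect(F)$, and they are tangent to all $D_\alpha$. The field $\partial_{u_i}$ on $\Omega$ is $B$-semiinvariant of weight $\mu_i$. By Frobenius reciprocity, it extends to $O$ if and only if $\mu_i$ is dominant and some $P^-$-homomorphism from the simple $G$-module $V(\mu_i)$ to $\Vect(F)$ sends a highest vector $y$ to $\partial_{u_i}$. Any $B^-$-homomorphism of rational $P^-$-modules is $P^-$-equivariant. As a module over $\Lie(B_u^-)$, the space $V(\mu_i)$ is generated by $y$ with defining relations $e_{-\beta}^{\langle\mu_i,\beta^\vee\rangle+1}y=0$, $\beta\in\Delta$. For $\beta\notin J$ the field $\partial_{u_i}$ satisfies these relations automatically. Hence (A2) means that all $\partial_{u_i}$, and so all $\partial_u$, are regular on $O$.

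Now let $D\subseteq X\setminus O$ be a prime divisor. The valuation $v=\ord_D$ is $G$-invariant, hence trivial on $\KK(G/P^-)$. The field $\partial_u$ is regular along $D$ and tangent to it if and only if it preserves all subspaces $\{v\ge c\}$ of $\KK[\Omega]=\KK[P_u]\otimes\KK[F]$. Such a subspace is a $P_u$-stable $\KK[P_u]$-submodule, so it is the tensor product of $\KK[P_u]$ and its intersection with $\KK[F]$. By Lemma~\ref{val}, the resulting condition is (A3).
\end{proof}

This proves (4)$\Rightarrow$(1). The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are trivial.

\section{Proof of Theorem~\ref{main}: necessity and uniqueness}

The image of $B$ lies in a Borel subgroup of $\wG$. So in this section we assume that $G=\wG$, and write $A=\Aut^0(X)=G\ltimes R$ with $R$ unipotent. Lie algebras are denoted by German letters. The first step does not use sphericity. The commutativity of $P_u$ in it is obtained by the grading argument of \cite{Ar}.

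\begin{proposition}\label{fib}
Let $X$ be a complete normal variety with an additive action. Then the open $A$-orbit has the form $O=G\times_{P^-}F$, where $P_u$ is commutative and $F$ is an $R$-orbit, $M$-isomorphic to an $M$-module. The values at $0\in F$ of the fields from $\fr^{P_u}$ span $T_0F$.
\end{proposition}

\begin{proof}
Let $H\subseteq A$ be the subgroup given by the additive action. Its image in $G$ is unipotent and has an open orbit in the homogeneous space $O/R$. So this space has rank zero, and it is a flag variety $G/P^-$ by \cite[Section~10]{Ti}. Let $F$ be the fibre over the base point $o$. The stabilizer in $A$ of a point of $F$ maps onto $P^-$ with unipotent kernel. By conjugacy of Levi subgroups in $P^-R$, the group $M$ fixes a point $0\in F$. As a homogeneous space of a unipotent group normalized by $M$, the variety $F$ is then $M$-isomorphic to $T_0F$.

Write $G=G'G''$, where $G'$ is the product of the simple components not contained in $M$, and $G''\subseteq M$ is the connected centralizer of $G'$. For a suitable maximal unipotent subgroup $U\subseteq G''$ we have $H\subseteq G'\ltimes R'$, where $R'=UR$. The orbits of $R'$ in $O$ are the fibres over $G/P^-$, and $G'$ acts on $G/P^-$ with finite kernel.

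Let $\bar\fh$ be the image of $\fh$ in $\fg'$. After conjugation by $G'$ we may assume that the $H$-orbit of $o$ is open. Since $H$ is commutative, the stabilizer of $o$ in $H$ acts trivially on $G/P^-$. Thus $\bar\fh$ is the graph of a linear map $\fp_u\to\fp^-\cap\fg'$. Take a one-parameter subgroup $z$ of $G'$ with positive weights on $\fp_u$ and non-positive weights on $\fp^-$. Then
\begin{equation}\label{lim}
\lim_{t\to\infty}\Ad z(t)\,\bar\fh=\fp_u .
\end{equation}
In particular, $P_u$ is commutative.

Let $R'=R_0\supseteq R_1\supseteq\dots\supseteq R_m=1$ be the lower central series. Put $O_k=O/R_k$, so that $O_0=G/P^-$ and $O_m=O$. The relative tangent bundle of $O_{k+1}\to O_k$ is spanned by $V_k=\fr_k/\fr_{k+1}$, on which $R'$ acts trivially. Hence it is the pull-back of a $G'$-homogeneous quotient bundle $E_k$ of $O_0\times V_k$, with trivial action of $R'$.

An element of $\fr'$ acting trivially on $O_k$ defines a section of this pull-back. Let $\fw_k$ be the $G'$-module of those elements for which this section comes from a section of $E_k$. Let $W_k$ be the image of $\fw_k$ in $H^0(O_0,E_k)$.

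The stabilizer $H_k\subseteq H$ of a general point of $O_k$ acts trivially on $O_k$, hence on $O_0$, and so lies in $R'$. The sections defined by $\fh_k$ are $H$-invariant. The group $H\cap R'$ has dense orbits in general fibres of $O_{k+1}\to O_0$, so these sections are constant along the fibres. Thus $\fh_k\subseteq\fw_k$. Since $H_k$ has dense orbits in general fibres of $O_{k+1}\to O_k$, the sections span a general fibre of $E_k$. By \eqref{lim} and semicontinuity,
$$
\dim W_k^{\fp_u}\ \ge\ \dim W_k^{\bar\fh}\ \ge\ \rk E_k .
$$
A $P_u$-invariant section is determined by its value at $o$, so $W_k^{P_u}$ spans the fibre of $E_k$ at $o$. By complete reducibility, $\fw_k^{P_u}$ maps onto $W_k^{P_u}$.

The fibres of the $E_k$ at $o$ are the successive quotients of the filtration of $T_0F$ by the kernels of the differentials of $O\to O_k$. Hence $(\fr')^{P_u}=\Lie(U)\oplus\fr^{P_u}$ spans $T_0F$. The first summand lies in $\fm$, so it vanishes at $0$.
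\end{proof}

We want to separate the constant terms of these fields from their higher terms. This is where sphericity enters.

\begin{lemma}\label{euler}
In Proposition~\ref{fib}, suppose that $X$ is spherical. Then the Euler vector field of $F$ is induced by an element of the center of $\fm$.
\end{lemma}

\begin{proof}
The $M$-module $F$ is spherical, and $\Xi(F)=\Xi(X)=:\Xi$. Put $\Sigma=\Sigma(X)$. A simple root \emph{moves} a color if the corresponding minimal parabolic subgroup does not preserve it. Let $\Delta^p$ be the set of simple roots moving no color. We use the following known facts.

\smallskip
(a) The roots from $\Delta^p$ are orthogonal to $\Xi$. A simple root $\beta\notin\Delta^p\cup\Sigma$ moves exactly one color $D$, and $\rho(D)$ is a positive multiple of $\beta^\vee|_\Xi$. A simple root $\beta\in\Sigma$ moves two colors $D^\pm$. In this case $\rho(D^+)+\rho(D^-)=\beta^\vee|_\Xi$, and both summands are non-positive on $\Sigma\setminus\Delta$. See \cite[Sections~3.2 and~3.5]{Lo}.

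(b) Suppose that the support of $\sigma\in\Sigma$ contains two distinct roots outside $\Delta^p$. By the classification of spherical roots (\cite[Section~1.1]{BL}, \cite[Section~30]{Ti}), the support has one of the following types:
\begin{itemize}
\item $A_1\times A_1$, and the two roots move one and the same color and no other;
\item $A_m$ with $m\ge2$, the two roots are its ends, the interior roots lie in $\Delta^p$, and $\sigma$ is the sum of all $m$ roots;
\item $B_m$ with $m\ge2$, the two roots are its ends, and the short one is orthogonal to $\sigma$;
\item $C_m$ with $m\ge3$, and both roots are short;
\item $G_2$.
\end{itemize}
In the second case we call $\sigma$ a \emph{chain}.

(c) $\Sigma(F)$ consists of the roots $\sigma\in\Sigma$ with $\supp\sigma\cap J=\varnothing$ \cite[Lemma~3.5.5]{Lo}.

\smallskip
\emph{Step 1. If $\tau$ is a non-empty sum of spherical roots, then $\langle\rho(D),\tau\rangle>0$ for some color $D$ different from all $D_\alpha$, $\alpha\in J$.}
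Suppose not. Let $X'$ be the normalized closure of the graph of $\pi$ in $X\times G/P^-$. The function $f_{-\tau}$ has no poles along $G$-stable divisors of $X'$, so its poles are among the $D_\alpha$. It is therefore regular over the big cell. As $X'\to G/P^-$ is proper, it is constant on the fibres of $\pi$. Being $P_u$-invariant, it is constant. This contradicts $\tau\ne0$.

\smallskip
\emph{Step 2. If $\alpha\in J$ lies in the support of $\sigma\in\Sigma$, then $\sigma=\alpha$ or $\sigma$ is a chain with end $\alpha$.}
Since $P_u$ is commutative, $\alpha$ is the only root of $J$ in its simple component, and it has coefficient $1$ in the highest root. So $\alpha$ is long and the component is not $G_2$. Also $\alpha\notin\Delta^p$, since $\alpha$ moves $D_\alpha$.

Let $\sigma\ne\alpha$. Take the color $D$ given by Step~1 for $\tau=\sigma$, and a root $\beta$ moving it. By (a) we get $\beta\notin\Sigma$, then $\beta\ne\alpha$ and $\langle\sigma,\beta^\vee\rangle>0$. In particular $\beta\in\supp\sigma$, and (b) applies to $\alpha$ and $\beta$. Type $A_1\times A_1$ would give $D=D_\alpha$. Types $B_m$ and $C_m$ are impossible because $\alpha$ is long and $\beta$ is not orthogonal to $\sigma$. So $\sigma$ is a chain.

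\smallskip
\emph{Step 3. Every $\alpha\in J$ lies in the support of at most one spherical root.}
If there is a chain $\sigma$ with end $\alpha$, then $\langle\sigma,\alpha^\vee\rangle=1$, and (a) shows that $\alpha\notin\Sigma$. It remains to exclude two distinct chains $\sigma,\sigma'$ starting at $\alpha$. Let $\beta,\beta'$ be their other ends. The Dynkin diagram has no cycles, so $\beta\ne\beta'$. As $\beta\notin\Delta^p$, we get $\beta\notin\supp\sigma'$.

Going along $\sigma$ from $\alpha$, take the first root outside $\supp\sigma'$. It pairs negatively with $\sigma'$, so it is not in $\Delta^p$ and must be $\beta$. Thus $\langle\sigma',\beta^\vee\rangle\le-1$, while $\langle\sigma,\beta^\vee\rangle=1$. The same holds with the chains interchanged. Hence $\langle\sigma+\sigma',\gamma^\vee\rangle\le0$ for all simple roots $\gamma\ne\alpha$. Since $\alpha$ moves only $D_\alpha$, fact (a) shows that $\tau=\sigma+\sigma'$ violates Step~1.

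\smallskip
\emph{Step 4.}
The function $\lambda\mapsto\deg f_\lambda$ extends to a linear function $d$ on $\Xi$. Both $d$ and $-d$ come from $M$-invariant valuations of $\KK(F)$, so $d$ vanishes on $\Sigma(F)$. By (c) and Steps~2 and~3, the roots from $\Sigma\setminus\Sigma(F)$ are linearly independent modulo the span of $\Delta\setminus J$. Hence there is a central element $y\in\fm$ such that $d-y$ vanishes on $\Sigma$.

The identity component of the group of equivariant automorphisms of the open $G$-orbit is a torus. Its Lie algebra is the annihilator of $\Sigma$ in $\Hom(\Xi,\KK)$, and an element $c$ acts on $f_\lambda$ by $\langle c,\lambda\rangle$ \cite[Section~3.1]{Lo}. By the Luna--Vust theory this torus acts on $X$. By maximality of $G$, it lies in the center of $G$. Thus $y+(d-y)$ is a central element of $\fm$ acting on $\KK[F]_\lambda$ by $\deg f_\lambda$.
\end{proof}

Assume (1). The fields from $\fr^{P_u}$ are tangent to the fibres of $\pi$, so they form an $M$-stable subspace of $\Vect(F)$. By Lemma~\ref{euler}, this subspace contains the homogeneous components of its elements. By Proposition~\ref{fib}, it then contains all $\partial_u$. So the standard action is given by a subgroup of $P_uR$, which proves (2). By Proposition~\ref{ext}, condition (3) holds with the stated $O$ and $F$.

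\smallskip
It remains to show that any additive action $H\subseteq A$ normalized by $B$ is conjugate to the standard one. The open $H$-orbit in $G/P^-$ is $B$-stable, so it contains $o$. The stabilizer $H_0$ of $o$ is unipotent and has a dense orbit in the affine variety $F$, so it is transitive on $F$. Thus evaluation at $0$ is a bijection $\fh\to T_0X=\fp_u\oplus F$. Its inverse $\iota\colon T_0X\to\Lie(A)$ is a $(B\cap M)$-homomorphism of $M$-modules, hence an $M$-homomorphism. In particular, $M$ normalizes $H$. As $\Hom_M(\fp_u,\fp^-)=0$, we have $\iota(x)=x+\varphi(x)$ with $\varphi(x)\in\fr$ for all $x\in\fp_u$.

Suppose that $\varphi$ takes values in the term $\fr^k$ of the lower central series of $\fr$. Since $\fh$ is commutative, $\varphi$ defines an $M$-invariant $1$-cocycle of $\fp_u$ with values in $\fr^k/\fr^{k+1}$. By Kostant's theorem \cite{Ko}, the highest weights of the $M$-module $H^1(\fp_u,V(\nu))$ are $\nu-(\langle\nu,\alpha^\vee\rangle+1)\alpha$, $\alpha\in J$. They are non-zero, so our cocycle is the coboundary of an $M$-invariant element $r\in\fr^k$. After conjugation by $\exp(\pm r)$, the map $\varphi$ takes values in $\fr^{k+1}$.

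Repeating this, we may assume that $H$ contains $P_u$ and is still normalized by $M$. Then $\fh=\fp_u\oplus\fh_0$ with $\fh_0\subseteq\Vect(F)$. By Lemma~\ref{euler}, the space $\fh_0$ is spanned by homogeneous fields. They do not vanish at $0$, so they are constant. This finishes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{horo}}\label{s-horo}

The orbit $G/K$ is a principal bundle over $G/P_I^-$ under the torus $S=P_I^-/K$, whose character lattice is $\Xi=\Xi(X)$. Line bundles on $G/P_I^-$ are linearizable for the universal cover of $\Aut^0(G/P_I^-)$. So the product of this cover and $S$ acts on $G/K$, with the same lattice, colors and valuation cone. By the Luna--Vust theory it acts on $X$. This justifies the reduction made in the Introduction. It also lets us assume that $S\subseteq G\subseteq A=\Aut^0(X)$.

Let $\cE$ satisfy (H1). Denote by $\cD$ the set of the remaining $B$-stable prime divisors, and put $J=\{\alpha\in I:D_\alpha\in\cE\}$ and $P=P_J$. The exact sequence
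$$
0\to\Xi\to\ZZ^{\cD\cup\cE}\to\Cl(X)\to0
$$
shows that the $\rho(D)$, $D\in\cD$, form a basis of $\Hom(\Xi,\ZZ)$. Let $\{\lambda_D\}$ be the dual basis. The $E$-coordinate of $[D]$ equals
\begin{equation}\label{coord}
m_{D,E}=-\langle\rho(E),\lambda_D\rangle\ \ge\ 0 .
\end{equation}

The colored fan of $X$ covers $\Hom(\Xi,\QQ)$. Take a cone containing $\sum_{D\in\cD}\rho(D)$. It is strictly convex and is spanned by the vectors $\rho(D')$, all non-zero, where $D'$ runs over the $B$-stable prime divisors containing the corresponding orbit. By \eqref{coord}, these divisors include all of $\cD$, and then none of $\cE$. The associated simple open subvariety is $O=G\Omega$, where $\Omega=X\setminus\bigcup_{E\in\cE}E$; see \cite[Section~2]{Kn1}. By the smoothness criterion (\cite[Section~2]{Pa}, \cite[Section~5]{BM}), $O$ is smooth if and only if
\begin{enumerate}
\item[(S)] every connected component of $\Delta\setminus J$ meeting $I$ has type $A$ or $C$ and contains exactly one root of $I$; this root is an end, and in type $C$ it is the short end.
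\end{enumerate}

Assume (S). Let $F_D$ be the dual of the simple $M$-module with highest weight $\lambda_D$. It is a line if $D$ is $G$-stable. If $D=D_\beta$, it is a tautological module for the factor $\SL$ or $\Sp$ of $M$ containing $\beta$. Let $P_u^-$ act trivially on $F=\bigoplus F_D$. The sum of the lowest vectors has an open $P^-$-orbit, with stabilizer $K$. So $G\times_{P^-}F$ is an embedding of $G/K$. It has the same colored cone as $O$, and hence $O=G\times_{P^-}F$.

We now test admissibility. The group $W_F$ is trivial, so (A3) follows from \eqref{coord}. Condition (A1) says that each simple component contains at most one root of $J$, which has coefficient $1$ in the highest root. Deleting such a root leaves the following diagrams:
$$
\begin{gathered}
(A_r,\alpha_k)\colon A_{k-1}\times A_{r-k};\qquad (B_r,\alpha_1)\colon B_{r-1};\qquad (C_r,\alpha_r),\ (D_r,\alpha_r)\colon A_{r-1};\\
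(D_r,\alpha_1)\colon D_{r-1};\qquad (E_6,\alpha_1)\colon D_5;\qquad (E_7,\alpha_7)\colon E_6.
\end{gathered}
$$
Using $B_2=C_2$ and triality in $D_4$, we see that (A1) and (S) yield exactly the triples listed in the Introduction. For a component that meets $I$ but not $J$, condition (S) means that $G^{(j)}/P^{(j)}$ is a projective space.

Finally, $\xi_\alpha=0$, so (A2) says that the highest weight $\mu_D$ of each $F_D$ is dominant. We have $\mu_D=-\lambda_D+\theta_D$. Here $\theta_D=0$ if $D$ is $G$-stable, and $\theta_{D_\beta}$ is the highest root of the component of $\Delta\setminus J$ containing $\beta$. Under (A1) every $\alpha\in J$ is long. Therefore $\langle\mu_D,\alpha^\vee\rangle$ equals $m_{D,D_\alpha}-1$ if $D=D_\beta$ with $\beta$ in the simple component of $\alpha$, and equals $m_{D,D_\alpha}$ otherwise.

Thus, given (H1), condition (H2) is equivalent to (S), (A1) and (A2) taken together. By Proposition~\ref{ext}, (H1) and (H2) are sufficient.

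\smallskip
Conversely, let $X$ admit an additive action. We first show that $T$ is a maximal torus of $A$. Non-open $G$-orbits have smaller rank, so $G/K$ is the set of points with finite stabilizer in $S$. Hence the centralizer $Z_A(S)$, which is connected, acts on $G/K$ and on $G/P_I^-$. The kernel of the latter action is $S$, because morphisms $G/P_I^-\to S$ are constant. There are no exceptional pairs, so $Z_A(S)=G$. This proves the assertion.

Choose a Borel subgroup of $\wG$ containing $B$. Let $H$ be the corresponding standard action given by Theorem~\ref{main}, let $\Omega\cong\AA^n$ be its open orbit, and let $\cE$ be the set of components of $X\setminus\Omega$. They are $B$-stable divisors, and their classes form a basis of $\Cl(X)$. The span of the $H$-translates of a non-zero $f\in\KK[\Omega]$ contains $1$, so $\ord_Ef\le0$ for all $E\in\cE$. This gives (H1). Since $\Omega$ is smooth, (S) holds.

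The stabilizer $\widetilde P$ of $\Omega$ in $\wG$ is a parabolic subgroup containing $T$, with commutative unipotent radical. The stabilizer of $\Omega$ in $G$ is $P=G\cap\widetilde P$. So $P_u=G\cap\widetilde P_u$ is commutative, which is (A1).

Write $\Omega\cong\fp_u\oplus\bigoplus F_D$ as above. Some central element of $\fm$ acts on $\fp_u$ as the identity, and $S$ scales the summands $F_D$ independently. Hence the Euler field of $\Omega$ lies in $\Lie(T)$. As $T$ normalizes $H$, the algebra $\fh$ is spanned by homogeneous fields. They have no zeros in $\Omega$, so they are constant. Thus $H$ is also the standard action for $G$, and (A2) holds by Proposition~\ref{ext}. Theorem~\ref{horo} is proved.

\section{Concluding remarks}

Two features of the toric case do not survive. A complete toric variety with an open orbit of some unipotent group admits an additive action \cite{AR}. Also, a projective toric variety with an additive action is Euler-symmetric \cite{Sh} in the sense of \cite{FH2}. In particular, a general point is fixed by a one-dimensional torus acting on the tangent space by non-trivial homotheties. Both statements fail for smooth projective spherical varieties.

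Indeed, let $Y\subset\PP(V)$ be a smooth quadric of dimension at least $3$. For $t\ge0$ put
$$
E_t=\bigl((V\otimes\Of_Y)/\Of_Y(-1)\bigr)\otimes\Of_Y(t),
$$
and let $X_t$ be the bundle of lines in $E_t\oplus\Of_Y$. An endomorphism of $E_0$ induces a linear operator on $H^0(E_0)=V$ preserving all isotropic lines, so it is a scalar. Moreover, $H^0(E_t^*)=0$. By Blanchard's lemma $\Aut^0(X_t)$ acts on $Y$. Hence $\wG$ is the image of $\SO(V)\times\GG_m$, the unipotent radical is $H^0(E_t)$, and the open orbit is the total space of $E_t$.

Here $J=\{\alpha_1\}$ with $\alpha_1=\varepsilon_1-\varepsilon_2$. The module $F=F_1\oplus F_2$ is the sum of a line and the tautological module of $\SO(\dim Y)$, scaled independently, so it is spherical. Its highest weights are $\mu_1=(t+1)\varepsilon_1$ and $\mu_2=t\varepsilon_1+\varepsilon_2$. The field $\xi_{\alpha_1}$ is linear; it maps $F_1$ to $F_2$ and $F_2$ to zero. Condition (A3) holds because translations extend to the projective closure of $F$. Condition (A2) reduces to $t\ge1$.

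So $X_0$ has an open orbit of a unipotent group, but no additive action. For $t\ge1$ the variety $X_t$ has an additive action. It is not Euler-symmetric, since the tangent weights at $0\in F$ include $\alpha_1$, $\mu_2$ and $\mu_1=\alpha_1+\mu_2$.

Theorem~\ref{main} describes all spherical compactifications of $\GG_a^n$ as varieties. To apply it to a given non-horospherical $G$-variety, one still has to know the group $\wG$, and we do not give a rule for finding it. A version of Theorem~\ref{horo} for arbitrary spherical varieties would require an analogue of the list of exceptional pairs.

\end{document}
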